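\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\U}{{\mathbb U}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\ZFC}{\hbox{\sc zfc}}
\newcommand{\ZF}{\hbox{\sc zf}}
\newcommand{\Coll}{\mathop{\rm Coll}}
\newcommand{\dom}{\mathop{\rm dom}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Sublemma}{Lemma}[Thm]
\newtheorem{Observation}[Thm]{Observation}
\newtheorem{TestQuestion}[Thm]{Test Questions}
\newtheorem{Question}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{Forcing is definable from inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The countable transitive models of $\ZFC$ are partially ordered by inclusion. We prove that the models can be recovered from this order alone. The order is rigid and is bi-interpretable with second-order arithmetic. The relation of being a forcing extension is first-order definable in it, as are the Ground Axiom, its class forcing version, and the truth of any given sentence of set theory. The same proof shows that a countable transitive model is determined by the order type of its forcing extensions, and that every generic multiverse is rigid.
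\end{abstract}

\maketitle

\section{Introduction}

Forcing arranges the models of set theory in a partial order, with each ground lying below its extensions. The Ground Axiom of Hamkins and Reitz singles out the minimal points of this order, and Reitz \cite{Reitz} proved that a model can tell by a first-order statement whether it is one of them. This paper goes in the other direction. Suppose that we are shown only the order, with the models replaced by unlabelled points. How much set theory can be recovered?

Throughout, a \emph{model} is a countable transitive model of $\ZFC$, and we assume that there is one. Forcing means set forcing unless we say otherwise. The \emph{generic multiverse} of $M$ is the least set of models which contains $M$ and is closed under passing to forcing extensions and to grounds.

Looking downward, the grounds of a model are uniformly definable in it \cite{Laver,Reitz,FHR}. Usuba \cite{Usuba} proved that any two of them have a common ground, which settled Reitz's question on the uniqueness of the bedrock. Looking upward, Mostowski \cite{Mostowski} embedded every finite partial order into the forcing extensions of a given model, preserving the nonexistence of upper bounds. Habi\v c, Hamkins, Klausner, Verner and Williams \cite{Blockchains} extended this to certain infinite orders, controlled lower bounds as well, and constructed exact pairs. These upward results hold over all models alike, as do the modal principles of forcing found by Hamkins and L\"owe \cite{HL}. They leave open the most basic questions about the order as a whole.

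\begin{TestQuestion}\label{Q:test}\mbox{ }
\begin{enumerate}
\item Do all models have isomorphic orders of forcing extensions?
\item Can a generic multiverse have a nontrivial automorphism?
\item Among all models, does inclusion alone determine which models are forcing extensions of which, and which satisfy the Ground Axiom?
\end{enumerate}
\end{TestQuestion}

The answers are no, no and yes. All three follow from one theorem, which applies to the following collections of models.

\begin{Def}\label{D:multiverse}
A \emph{rooted multiverse} is a set $\U$ of models, called \emph{worlds} and ordered by inclusion, such that:
\begin{enumerate}
\item Every forcing extension of a world is a world.
\item There is a least world $B$.
\item If $K$ is a world, then each set of ordinals $x\in K$ belongs to a least world $\gen{x}$. The relation $y\in\gen{x}$, for sets of ordinals $x,y\in K$, is definable over $K$ from parameters.
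\item Every \emph{atom}, that is, every minimal world properly containing $B$, has the same ordinals as $B$.
\end{enumerate}
\end{Def}

\begin{Observation}\label{O:examples}
The following are rooted multiverses: the set of all models, the set of all models with the same ordinals as a given model, and the set of all forcing extensions of a given model.
\end{Observation}

\begin{proof}
In the first case $\gen{x}=L_\beta[x]$, where $\beta>\sup x$ is least such that $L_\beta[x]\models\ZFC$. If $x\in K$, then $\beta$ is at most the height of $K$, so $K$ can define $\gen{x}$. The least world $B=\gen{\emptyset}$ is the minimal model. It is pointwise definable, and so is countable in every taller model $A$. Thus $A$ contains a Cohen real $c$ over $B$, and $B\subsetneq B[c]\subsetneq A$. This gives (4).

In the second case $\gen{x}=L_\alpha[x]$, where $\alpha$ is the given height. In the third case the given model $M$ is definable from parameters in each of its forcing extensions, by the theorem of Laver and Woodin \cite{Laver,Reitz}. Hence $M[x]$ is definable there, uniformly in $x$. By the intermediate model theorem \cite[Lemma 15.43]{Jech}, $M[x]$ is a forcing extension of $M$, so $\gen{x}=M[x]$.
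\end{proof}

By \emph{second-order arithmetic} we mean the standard structure $(\omega,\mathcal P(\omega),+,\times,\in)$. A \emph{diagram} of a model $N$ is a relation $w\subseteq\omega\times\omega$ such that $(\omega,w)\cong(N,\in)$.

\begin{Thm}\label{T:main}
There are formulas in the language of partial orders which, in every rooted multiverse, define without parameters
\begin{enumerate}
\item an interpretation of second-order arithmetic, and
\item the relation ``$w$ is a diagram of $N$'' between the reals $w$ of this interpretation and the worlds $N$.
\end{enumerate}
\end{Thm}

Theorem \ref{T:main} is the analogue for models of set theory of the biinterpretability conjecture of Slaman and Woodin for the Turing degrees. The definability of forcing, which follows from it, is an analogue of the definability of the Turing jump \cite{ShoreSlaman}.

Our method comes from degree theory. Section \ref{S:coding} adapts the coding of countable relations due to Slaman and Woodin \cite{SW}. They also proved rigidity and biinterpretability for the hyperdegrees; see Shore \cite{Shore}. The degrees of constructibility of Cohen reals were studied by Abraham and Shore \cite{AS}. In those settings every point of the order is generated by a real. Here a world need not be generated by any set, two worlds need not have an upper bound, and a world may have submodels which it cannot define. The last of these is the main obstacle, because information coded by submodels of $K$ need not belong to $K$. Section \ref{S:basic} removes it by finding a class of set-generated worlds which the order can recognize and which is rich enough for coding. Section \ref{S:interpretation} proves Theorem \ref{T:main}, and Section \ref{S:consequences} answers the Test Questions.

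We will use three standard facts.
\begin{itemize}
\item[(A)] For models $N$ and $K$, we have $N\subseteq K$ if and only if every set of ordinals in $N$ belongs to $K$.
\item[(B)] If $N\subseteq K$ are models and $G$ is $K$-generic for a poset in $N$, then every set of ordinals in $N[G]\cap K$ belongs to $N$. Indeed, a condition which forces over $K$ that a name from $N$ equals $\check y$ decides every element of that name, and atomic forcing is absolute.
\item[(C)] Suppose that an extension of $K$ is built in finitely many forcing steps, and that at each step any generic filter will serve. Given finitely many models $T\supseteq K$, we can arrange that the extension is $K[G]$ with $G$ generic over each $T$. This is because at each step there are only countably many dense sets to meet.
\end{itemize}
All the forcing extensions constructed in Sections \ref{S:coding} and \ref{S:interpretation} are of the kind described in (C).

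Until Section \ref{S:consequences}, fix a rooted multiverse $\U$ with least world $B$. We write $\le$ for inclusion between worlds and $\vee$ for least upper bounds. If finitely many sets of ordinals, or functions on ordinals, lie in a common world, then they can be combined into one set of ordinals. So there is a least world $\gen{x,y,\dots}$ containing them all, and $\gen{x,y}=\gen{x}\vee\gen{y}$. Subsets of $\omega$ and of $\omega\times\omega$ are both called reals.

\section{Joins of three atoms}\label{S:basic}

\begin{Def}
A world is \emph{basic} if it is the least upper bound of three atoms. A \emph{generator} of a basic world $X$ is a subset $x$ of an ordinal of $B$ such that $X=\gen{x}$. Let $\lambda=(2^{2^{\aleph_0}})^B$. A real $y$ is \emph{large} if it belongs to some world and $\lambda$ is countable in $\gen{y}$.
\end{Def}

Being basic is a first-order property in $(\U,\le)$.

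\begin{Thm}\label{T:basic}\mbox{ }
\begin{enumerate}
\item Every basic world has a generator. For each world $K$, the class of sets of ordinals $x\in K$ such that $\gen{x}$ is basic is definable over $K$, and so is the class of generators in $K$.
\item If $y$ is a large real, then $\gen{y}$ is basic.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of (1)]
By (A), an atom contains a set of ordinals $z\notin B$, and by minimality it equals $\gen{z}$. By Definition \ref{D:multiverse}(4), $z$ is a subset of an ordinal of $B$. If three atoms $\gen{z_0},\gen{z_1},\gen{z_2}$ have an upper bound, their least upper bound is $\gen{z_0,z_1,z_2}$. Interleaving the $z_j$ gives a generator.

The world $\gen{z}$ is an atom exactly when $z\notin\gen{\emptyset}$ and every set of ordinals $z'\in\gen{z}$ satisfies $z'\in\gen{\emptyset}$ or $z\in\gen{z'}$. By Definition \ref{D:multiverse}(3), $K$ can express this. It can therefore express that $\gen{x}=\gen{z_0,z_1,z_2}$ for some sets $z_j$ which generate atoms. It can also recognize the ordinals of $B=\gen{\emptyset}$.
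\end{proof}

For (2) we use Miller forcing \cite{Miller}. A condition is a nonempty tree $T$ of finite strictly increasing sequences of natural numbers in which every node extends to a \emph{splitting node}, meaning one with infinitely many immediate successors. Conditions are ordered by inclusion. Let $T^\sigma$ be the set of nodes of $T$ comparable with $\sigma$. A generic filter determines a common branch $f$ of its trees, and $f$ is not in the ground model. The next lemma is the known minimality of this forcing. We include a proof because we need it for all sets of ordinals.

\begin{Sublemma}\label{L:minimal}
Let $G$ be Miller generic over $B$, with branch $f$. If $Z$ is a model and $B\subsetneq Z\subseteq B[G]$, then $f\in Z$.
\end{Sublemma}

\begin{proof}
Take a set of ordinals $Y\in Z\setminus B$, and a name $\dot Y$ for it. Work in $B$, below a condition $T$ which forces that $\dot Y$ is a new subset of a fixed ordinal. Every condition below $T$ leaves some statement $\xi\in\dot Y$ undecided. Call two conditions \emph{separated} if they decide one such statement in opposite ways.

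From any infinite sequence of conditions below $T$ we can select infinitely many and strengthen them to be pairwise separated. To do so, choose $\xi$ which the first condition does not decide. Strengthen all the others to decide $\xi\in\dot Y$, and keep infinitely many that agree. Strengthen the first to decide the opposite, and set it aside. Now repeat with the conditions that were kept.

Define conditions $S_\tau$ and nodes $\sigma_\tau$ for $\tau\in\omega^{<\omega}$ by recursion. Let $S_\emptyset=T$. Given $S_\tau$, let $\sigma_\tau$ be one of its splitting nodes. Apply the previous paragraph to the restrictions of $S_\tau$ to the immediate successors of $\sigma_\tau$, and let the resulting conditions be $S_{\tau^\frown k}$ for $k<\omega$. Let $S$ consist of all initial segments of the nodes $\sigma_\tau$. Then $S$ is a condition below $T$, and $S^{\sigma_\tau}\subseteq S_\tau$ for every $\tau$.

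By density we may assume that $S\in G$. Then $f=\bigcup_n\sigma_{\tau_n}$ for a chain $\tau_0\subset\tau_1\subset\cdots$ in which $\tau_n$ has length $n$. Each $S^{\sigma_{\tau_n}}$ belongs to $G$, and hence so does $S_{\tau_n}$. By separation, $\tau_{n+1}$ is the unique $\tau_n{}^\frown k$ such that all decisions made by $S_{\tau_n{}^\frown k}$ about $\dot Y$ are true of $Y$. So $f$ can be computed in $Z$ from $Y$ and a set in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:basic}(2)]
We code $y$ by the way three generic branches interleave. This device is due to Veli\v ckovi\'c and Woodin \cite{VW}.

Work in $\gen{y}$. Since $y$ is large, the dense open subsets of the Miller forcing of $B$ which belong to $B$ can be listed as $D_0,D_1,\dots$. For each $j<3$ we maintain a condition $T_j\in B$ and a splitting node $\sigma_j$ comparable with every node of $T_j$. Initially $T_j$ is the full tree and $\sigma_j$ is empty. The $n$th \emph{move on $j$} is as follows. Choose $m$ larger than every entry of $\sigma_0,\sigma_1,\sigma_2$ such that $\sigma_j{}^\frown m\in T_j$. Strengthen the restriction of $T_j$ to $\sigma_j{}^\frown m$ to a member of $D_n$. Let the new $\sigma_j$ be a splitting node of that tree, and let the new $T_j$ be its restriction to that node.

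Identify $y$ with a binary sequence, and let $y'$ be $y(0),0,0,y(1),0,0,\dots$. Make successive moves on $j_0,j_1,\dots$, where
\[
j_0=0,\qquad j_{n+1}\equiv j_n+1+y'(n)\pmod 3 .
\]
Each $j<3$ is moved infinitely often. So we obtain three Miller generic filters $G_j$ over $B$, with branches $f_j\in\gen{y}$. Since $B[G_j]$ is a world, $\gen{f_j}\le B[G_j]$. By Lemma \ref{L:minimal}, each $\gen{f_j}$ is an atom.

Every move appends a nonempty block of numbers, all larger than those used before, and consecutive moves are on different indices. List the union of the ranges of $f_0,f_1,f_2$ in increasing order, and record each change in the branch to which the current number belongs. This recovers $j_0,j_1,\dots$, and hence $y$. Therefore $\gen{y}=\gen{f_0}\vee\gen{f_1}\vee\gen{f_2}$.
\end{proof}

\section{Coding relations into the order}\label{S:coding}

\begin{Def}
A \emph{frame} is a tuple $p=(H,E,U,C_1,D_1,C_2,D_2,C_3,D_3)$ of basic worlds which have a common upper bound. Any such upper bound is said to \emph{bound} $p$. For $j=1,2,3$, consider the basic worlds $X$ with $E\le X\le U$ for which there is a basic world $Y$ satisfying
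\begin{equation}\label{E:test}
Y\le X\vee C_j,\qquad Y\le X\vee D_j,\qquad Y\not\le X .
\end{equation}
Let $\A_j$ be the set of minimal such $X$. The \emph{relation coded by $p$} is the set $R_p$ of pairs $(X,Y)$ of basic worlds below $H$ such that, for some $Z\in\A_1$,
\[
X\vee Z\in\A_2\qquad\text{and}\qquad Y\vee Z\in\A_3 .
\]
\end{Def}

These joins exist, since the worlds involved have generators in any world that bounds $p$. Being a frame is first-order in $(\U,\le)$, and so is the statement $(X,Y)\in R_p$.

\begin{Thm}\label{T:coding}
Let $K$ be a world.
\begin{enumerate}
\item If $K$ bounds a frame $p$, then the class of pairs of generators $x,y\in K$ with $(\gen{x},\gen{y})\in R_p$ is definable over $K$ from parameters.
\item If $K$ contains a sequence $(x_i,y_i)_{i<\omega}$ of pairs of generators of basic worlds, then some forcing extension of $K$ bounds a frame $p$ with
\[
R_p=\{(\gen{x_i},\gen{y_i})\mid i<\omega\}.
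\]
\end{enumerate}
\end{Thm}

Part (1) is the reason for restricting the definition to basic worlds. Part (2) rests on the following version of the coding lemma of Slaman and Woodin \cite{SW}.

\begin{Sublemma}\label{L:SW}
Let $K$ be a model containing a sequence of reals $(a_i)_{i<\omega}$. There is a poset in $K$ which adds reals $c$ and $d$, each Cohen generic over $K$, such that for every model $X\subseteq K$:
\begin{enumerate}
\item If some $a_i$ belongs to $X$, then $X[c]\cap X[d]$ contains a real which is not in $K$.
\item If no $a_i$ belongs to $X$, then every set of ordinals in $X[c]\cap X[d]$ belongs to $X$.
\end{enumerate}
\end{Sublemma}

\begin{proof}
Let $A_i\subseteq\omega$ be the set of codes for finite initial segments of the characteristic function of $a_i$. Then $A_i$ is infinite, $a_i$ computes $A_i$, and every infinite subset of $A_i$ computes $a_i$. Let
\[
F_k=\{(i,n)\mid i<k\text{ and } n\in A_i\}.
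\]
A condition is a triple $(s,t,k)$, where $k<\omega$ and $s,t$ are finite partial functions from $\omega\times\omega$ to $2$ with the same domain. It is extended by $(s',t',k')$ if $s'\supseteq s$, $t'\supseteq t$, $k'\ge k$, and $s'$ agrees with $t'$ on $(\dom s'\setminus\dom s)\cap F_k$. A generic filter yields functions $c,d:\omega\times\omega\to2$. Any extension of one side of a condition can be copied to the other side, so $c$ and $d$ are each Cohen generic over $K$.

For (1), the restrictions of $c$ and $d$ to $\{i\}\times A_i$ differ at only finitely many points. If $a_i\in X$, the first restriction therefore belongs to $X[c]\cap X[d]$. It is not in $K$, by genericity.

For (2), let $\sigma,\tau\in X$ be Cohen names for subsets of an ordinal. Suppose that $(s,t,k)$ forces over $K$ that $\sigma^c=\tau^d$. It suffices to find an extension whose first coordinate decides every statement $\xi\in\sigma$, since such an extension forces $\sigma^c\in X$.

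Call a point $m\in\omega\times\omega$ \emph{critical} if there are Cohen conditions $q_0,q_1\supseteq s$ which have the same domain, differ only at $m$, and decide some statement $\xi\in\sigma$ in opposite ways. The set $Z$ of critical points belongs to $X$.

We claim that $Z\subseteq F_k$. Suppose that $q_0,q_1,\xi$ witness that $m\notin F_k$ is critical. Choose a finite $u$, with domain disjoint from that of $q_0$, such that $t'=t\cup(q_0\setminus s)\cup u$ decides $\xi\in\tau$. Choose $j<2$ such that $q_j$ decides $\xi\in\sigma$ in the opposite way. The functions $q_j\cup u$ and $t'$ have the same domain, and outside $\dom s$ they agree except possibly at $m$. Thus $(q_j\cup u,t',k)$ extends $(s,t,k)$ and forces $\sigma^c\ne\tau^d$. This contradiction proves the claim.

If $Z$ were infinite, one of its first $k$ columns would be an infinite subset of the corresponding $A_i$, and then $a_i\in X$. So $Z$ is finite. Extend $(s,t,k)$ to $(s',t',k)$ with $Z\subseteq\dom s'$.

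Suppose that $s'$ does not decide some statement $\xi\in\sigma$. Take two extensions of $s'$ which have the same domain and decide it in opposite ways. Join them by a chain $q_0,\dots,q_l$ of extensions of $s'$ with that domain, in which consecutive terms differ at one point. Treating the terms in turn, find a single finite $u$, with domain disjoint from theirs, such that every $q_j\cup u$ decides $\xi\in\sigma$. Two consecutive ones decide it in opposite ways. The point where they differ is critical and lies outside $\dom s'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:coding}]
For (1), every parameter and quantified variable in the definition of $R_p$ is a basic world below $K$, and so has a generator in $K$. The join of $\gen{x}$ and $\gen{y}$ is $\gen{x,y}$, and $\gen{x}\le\gen{y}$ means $x\in\gen{y}$. By Theorem \ref{T:basic}(1) and Definition \ref{D:multiverse}(3), the definition translates into a formula about generators over $K$.

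For (2), let $\theta_i=\sup(x_i\cup y_i)+\omega$, which is an ordinal of $B$. First collapse $\lambda$ and $\sup_i\theta_i$ to $\omega$, obtaining a forcing extension $K_1$ of $K$. In $K_1$ choose a large real $h$ which codes all the $x_i$ and $y_i$. Let $H=\gen{h}$.

Next force over $K_1$ with the finite support product of $\Coll(\omega,\lambda)$ and the posets $\Coll(\omega,\theta_i)$ for $i<\omega$. This gives a world $K_2$ and surjections $e:\omega\to\lambda$ and $g_i:\omega\to\theta_i$. Put
\[
E=\gen{e},\qquad Z_i=\gen{e,g_i},\qquad X_i=\gen{x_i,e,g_i},\qquad Y_i=\gen{y_i,e,g_i}.
\]
If $g:\omega\to\theta$ is onto and $x\subseteq\theta$, then a model contains $g$ and $x$ exactly when it contains the reals $\{(m,n)\mid g(m)<g(n)\}$ and $\{n\mid g(n)\in x\}$. So each of the displayed worlds is generated by a large real, and is basic by Theorem \ref{T:basic}(2). These reals can be listed in $K_2$. Let $U$ be the basic world generated by a real in $K_2$ which codes the list.

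The worlds $Z_i,X_i,Y_i$ contain $g_i$ and are included in $K_1[e,g_i]$, which contains no $g_l$ for $l\ne i$. Thus each of the families $\{Z_i\mid i<\omega\}$, $\{X_i\mid i<\omega\}$ and $\{Y_i\mid i<\omega\}$ is an antichain of worlds between $E$ and $U$.

Apply Lemma \ref{L:SW} three times in succession, once for each family, using the listed reals as the $a_i$. Let $c_j,d_j$ be the reals added at step $j$, and put $C_j=\gen{e,c_j}$ and $D_j=\gen{e,d_j}$. These worlds are basic, so we have a frame $p$ bounded by the final extension.

Let $X$ be basic with $E\le X\le U$. Then $X\vee C_j=X[c_j]$ and $X\vee D_j=X[d_j]$. Suppose that $X$ contains one of the reals $a_i$ used at step $j$, and let $b$ be the real given by Lemma \ref{L:SW}(1). Then $Y=\gen{a_i,b}$ is generated by a large real, so it is basic, and it satisfies \eqref{E:test}. If $X$ contains none of these reals, then no world $Y$ satisfies \eqref{E:test}, by Lemma \ref{L:SW}(2) and (A). Consequently
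\[
\A_1=\{Z_i\mid i<\omega\},\qquad \A_2=\{X_i\mid i<\omega\},\qquad \A_3=\{Y_i\mid i<\omega\}.
\]

Finally, let $X\le H$ be basic. The pair $(e,g_i)$ is $K_1$-generic for a poset in $B$, so $X\vee Z_i=X[e,g_i]$. If this world is $X_l$, then $g_l\in K_1[e,g_i]$ and so $l=i$. In that case $X[e,g_i]=\gen{x_i}[e,g_i]$. Intersecting with $K_1$ and using (A) and (B), we get $X=\gen{x_i}$. Conversely, $\gen{x_i}\le H$ and $\gen{x_i}\vee Z_i=X_i$. Hence $X\vee Z_i\in\A_2$ exactly when $X=\gen{x_i}$. In the same way, for basic $Y\le H$, we have $Y\vee Z_i\in\A_3$ exactly when $Y=\gen{y_i}$. So $R_p$ is the required relation.
\end{proof}

\section{The order interprets its worlds}\label{S:interpretation}

In this section we prove Theorem \ref{T:main}. None of the formulas below depends on $\U$.

\begin{Def}
A \emph{presentation} is a pair $\pi=(p,q)$ of frames with a common upper bound such that $R_p$ is a strict linear order of type $\omega$ and $R_q$ is a relation on its field. We call this field the \emph{domain} of $\pi$. The image of $R_q$ under the isomorphism of the domain with $\omega$ is denoted $r(\pi)$, and we say that $\pi$ \emph{presents} $r(\pi)$.
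\end{Def}

\begin{Thm}\label{T:presentations}\mbox{ }
\begin{enumerate}
\item Being a presentation is first-order in $(\U,\le)$.
\item If a world $K$ bounds a presentation $\pi$, then $r(\pi)\in K$.
\item If $r$ is a nonempty binary relation on $\omega$ in a world $K$, then some forcing extension of $K$ bounds a presentation of $r$.
\item It is first-order in $(\U,\le)$ to say that $X$ occupies the same position in the domain of $\pi$ as $X'$ does in the domain of $\pi'$.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose that $K$ bounds $p$, and that $R_p$ is a strict linear order which has a least element and in which every element has an immediate successor. By Theorem \ref{T:coding}(1), $K$ can express that $x$ generates the $n$th element of this order, uniformly in $n<\omega$. By Collection and Choice, $K$ contains a sequence $(x_n)_{n<\omega}$ of generators for the first $\omega$ elements, in increasing order.

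For (1), we claim that such an order has type $\omega$ exactly when there is no frame $s$ such that the field of $R_s$ is a proper subset of the field of $R_p$, contains the least element, and is closed under successor. If the type is $\omega$, there is no such subset at all. Otherwise Theorem \ref{T:coding}(2), applied to the pairs $(x_n,x_n)$, provides $s$. The other requirements on a presentation are clearly first-order.

For (2), $r(\pi)$ is the set of pairs $(m,n)$ with $(\gen{x_m},\gen{x_n})\in R_q$. It belongs to $K$ by Theorem \ref{T:coding}(1).

For (3), add over $K$ a collapse $e$ of $\lambda$ and a sequence of mutually generic Cohen reals $g_n$. The worlds $\gen{e,g_n}$ are distinct, and the extension contains a sequence of large reals $x_n$ which generate them. Apply Theorem \ref{T:coding}(2) to an enumeration of the pairs $(x_m,x_n)$ with $m<n$. Then apply it to an enumeration of those with $(m,n)\in r$, allowing repetitions.

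For (4), write $(\pi,X)\approx(\pi',X')$ if, for some frame $s$, the relation $R_s$ is an order isomorphism from the domain of $\pi$ onto that of $\pi'$ which sends $X$ to $X'$. This is first-order, and it implies that the positions agree. The converse holds if a single world bounds both $\pi$ and $\pi'$. That world contains sequences of generators for both domains, so Theorem \ref{T:coding}(2) codes the isomorphism.

In general, let $T$ bound $\pi$ and let $T'$ bound $\pi'$. By (3) and (C), there is an extension $B[G]$ which bounds a presentation $\pi''$, where $G$ is generic over both $T$ and $T'$. Then $T[G]$ bounds $\pi$ and $\pi''$, while $T'[G]$ bounds $\pi'$ and $\pi''$. So the positions of $X$ and $X'$ agree if and only if there are $\pi''$ and $X''$ with
\[
(\pi,X)\approx(\pi'',X'')\approx(\pi',X').\qedhere
\]
\end{proof}

To recover a world we need to refer to its sets of ordinals, including those which are uncountable in it. Say that a relation $r$ on $\omega$ \emph{describes} a set of ordinals $x$ if the off-diagonal part of $r$ is a strict well-order of $\omega$, and $x$ is the set of ranks in that order of the numbers $n$ with $(n,n)\in r$. Every countable set of countable ordinals has a description. A model which contains a description of $x$ contains $x$.

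\begin{Thm}\label{T:membership}
Let $N$ be a world and $x$ a set of ordinals. Then $x\in N$ if and only if there are worlds $K_0$ and $K_1$ such that
\begin{enumerate}
\item each of $K_0$ and $K_1$ bounds a presentation of a description of $x$, and
\item every world below both $K_0$ and $K_1$ is below $N$.
\end{enumerate}
\end{Thm}

\begin{proof}
If there are such worlds, then $x\in K_0\cap K_1$ by Theorem \ref{T:presentations}(2). So $\gen{x}$ is below both, and $x\in N$.

Conversely, suppose that $x\in N$. Collapse a bound on $x$ to add a description of it, and then apply Theorem \ref{T:presentations}(3). This gives a forcing extension $K_0$ of $N$ as in (1). By (C), we can repeat the construction to obtain $K_1=N[G]$ with $G$ generic over $K_0$. By (B), every set of ordinals in $K_0\cap K_1$ belongs to $N$. Now (2) follows from (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
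Represent the natural number $n$ by the pairs $(\pi,X)$ such that $\pi$ is a presentation and $X$ is the $n$th element of its domain. By Theorem \ref{T:presentations}, there are such pairs, they form a definable set, and it is definable whether two of them represent the same number. Any two numbers have representatives in any given presentation. Hence the relations $m<n$ and $(m,n)\in r(\pi)$ are definable.

Every computable function from $\omega$ to $\omega$ lies in $B$, and so has a presentation. Thus $m+n=k$ exactly when some $r(\pi)$ is a function $f:\omega\to\omega$ with $f(0)=m$ and $f(n)=k$, such that $f(i+1)$ is the successor of $f(i)$ for every $i$. Multiplication is defined from addition in the same way.

A subset of $\omega$ need not belong to any world, so we represent subsets by pairs of presentations. Let $(\pi,\pi')$ represent the set of $n$ such that $(n,n)$ belongs to exactly one of $r(\pi)$ and $r(\pi')$. Every $z\subseteq\omega$ is represented. Indeed, the Cohen reals over $B$ form a comeager set, so there is an $a$ such that $a$ and $a\mathbin{\triangle}z$ are both Cohen over $B$. Each of these is infinite and lies in a world, so the identity relation on each has a presentation. Membership is definable, and therefore so is equality of represented sets. This proves (1).

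For (2), it is definable in $(\U,\le)$ whether $r(\pi)$ describes the same set as a given real of the interpretation, since this is a statement of second-order arithmetic about two reals. By Theorem \ref{T:membership}, the relation
\[
\text{``$r$ describes a set of ordinals which belongs to $N$''}
\]
is therefore definable. By (A), a real $w$ is a diagram of $N$ exactly when $(\omega,w)$ is a well-founded model of $\ZFC$ and, for every $r$ which describes a set of ordinals, that set belongs to $N$ if and only if it belongs to the transitive collapse of $(\omega,w)$. Apart from the displayed relation, all of this is expressible in second-order arithmetic.
\end{proof}

\section{Rigidity and the definability of forcing}\label{S:consequences}

A generic multiverse need not be rooted, because Reitz \cite{Reitz} constructed models with no bedrock. However, Usuba's theorem implies that any finitely many members of a generic multiverse have a common ground \cite{FHR,Usuba}. By the intermediate model theorem, it follows that if $N\subseteq K$ are members, then $K$ is a forcing extension of $N$. So the cone above $N$ in a generic multiverse is exactly the rooted multiverse of forcing extensions of $N$.

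\begin{Thm}\label{T:rigid}
Suppose that $\U$ and $\U'$ are both rooted multiverses, or both generic multiverses. If $\Phi:\U\to\U'$ is an order isomorphism, then $\U=\U'$ and $\Phi$ is the identity.
\end{Thm}

\begin{proof}
In the rooted case, $\Phi$ preserves the formulas of Theorem \ref{T:main}. It therefore induces an isomorphism between the two copies of second-order arithmetic. Such an isomorphism fixes every natural number, and hence every real. Thus $N$ and $\Phi(N)$ have the same diagrams. Being transitive, they are equal.

For generic multiverses, apply this to the restriction of $\Phi$ to the cone above any given $N$.
\end{proof}

\begin{Cor}\label{C:determined}
If the orders of forcing extensions of $M$ and $M'$ are isomorphic, then $M=M'$. If these orders are elementarily equivalent, then so are $M$ and $M'$, and if in addition $M$ is pointwise definable, then $M=M'$.
\end{Cor}

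\begin{proof}
The first statement follows from Theorem \ref{T:rigid}. By Theorem \ref{T:main}, the language of partial orders can say that the least world satisfies a given sentence, and also that it is pointwise definable. Elementarily equivalent pointwise definable models are isomorphic.
\end{proof}

This answers the first two Test Questions. For example, $M$ and a Cohen extension $M[c]$ have nonisomorphic orders of forcing extensions. So do $M[c]$ and $M[d]$ for mutually generic Cohen reals $c$ and $d$, although these two models satisfy the same sentences with parameters from $M$.

The next theorem describes exactly which relations the order can define.

\begin{Thm}\label{T:definable}
Let $\U$ be the set of all models, the set of all models of a given height, or a generic multiverse. For $n\ge1$ and $R\subseteq\U^n$, the following are equivalent.
\begin{enumerate}
\item $R$ is first-order definable without parameters in $(\U,\subseteq)$.
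\item There is a formula $\psi$ of second-order arithmetic, without parameters, such that whenever $w_1,\dots,w_n$ are diagrams of $N_1,\dots,N_n\in\U$,
\[
R(N_1,\dots,N_n)\iff\psi(w_1,\dots,w_n).
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Assume (2). In the first two cases, Theorem \ref{T:main} translates ``the worlds $N_i$ have diagrams which satisfy $\psi$'' into the language of partial orders. In a generic multiverse, say that this translation holds in the cone above some common lower bound of the $N_i$.

Assume (1). Second-order arithmetic can express that a real is a diagram of a model, that one model is included in another, that two models have the same height, and that two models are joined by a finite chain of forcing extensions and grounds. So in each case it can define the set of diagrams of members of $\U$ from $w_1$, and can evaluate the formula defining $R$.
\end{proof}

\begin{Cor}\label{C:forcing}
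Each of the following is first-order definable without parameters in the inclusion order on all countable transitive models of $\ZFC$, and also in the inclusion order on those of any one height.
\begin{enumerate}
\item $K$ is a set forcing extension of $N$.
\item $K$ is an extension of $N$ by c.c.c.\ forcing, and likewise for proper forcing and for class forcing.
\item $N$ satisfies the Ground Axiom, the Bedrock Axiom, or any other given sentence of set theory.
\item $N$ is not a class forcing extension of any proper transitive submodel.
\end{enumerate}
\end{Cor}

\begin{proof}
Each statement involves only satisfaction in countable structures and quantification over their subsets. So each can be expressed in second-order arithmetic as a statement about diagrams.
\end{proof}

This answers the third Test Question. Item (4) is the class forcing version of the Ground Axiom, whose expressibility in the language of set theory was raised at the end of \cite{Reitz}. We do not address that question here. The corollary shows that the axiom is first-order in the language of inclusion between models.

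\begin{Cor}
The inclusion order on all countable transitive models of $\ZFC$ is bi-interpretable with second-order arithmetic, without parameters. In particular, its first-order theory is many-one equivalent to the theory of second-order arithmetic.
\end{Cor}

\begin{proof}
Interpret the order in second-order arithmetic by means of diagrams, and use Theorem \ref{T:main}(1) in the other direction. Theorem \ref{T:main}(2) says that the order can define its isomorphism with the resulting copy of itself. Second-order arithmetic can do the same, since it can count the predecessors of an element in the domain of a presentation.
\end{proof}

\section{Open Questions}

The definition of forcing in Corollary \ref{C:forcing} passes through an interpretation of arithmetic, and so says little about the shape of the order between a ground and its extension.

\begin{Question}
Is there a natural order-theoretic definition of ``$K$ is a forcing extension of $N$'' which avoids coding? Does the order type of the set of models between $N$ and $K$ determine whether $K$ is a forcing extension of $N$?
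\end{Question}

In Corollary \ref{C:determined} we used the definability of a ground in its set forcing extensions. This can fail for class forcing \cite{Antos}, and our proof then gives no way to evaluate a frame inside the extension.

\begin{Question}
Is a model determined by the order type of its class forcing extensions which satisfy $\ZFC$? Is it determined by the order type of all its outer models?
\end{Question}

Collapsing forcing was used both to produce basic worlds and to describe uncountable sets. It is therefore natural to ask how much of $M$ is determined by the order of its c.c.c.\ extensions, or of its proper extensions. Finally, the proof relies throughout on fact (A), which can fail without the Axiom of Choice. We do not know whether the inclusion order on the countable transitive models of $\ZF$ is rigid.

\end{document}
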